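# Microscopic derivation of steady transport through a nonlinear point interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fermions or bosons at positive density that repel each other inside a thin layer. In a joint mean-field and short-range limit, we prove that their one-particle density follows the Schrödinger equation with a cubic point nonlinearity. The local error, averaged over a time interval $[0,T]$, is bounded independently of $T$ and of the number of particles. The reservoirs and the time can therefore be sent to infinity before the mean-field limit is taken. For electrons this yields the self-consistent Landauer (Tsu–Esaki) formula for the steady current, at every repulsive coupling, every bias and all positive temperatures. For a Bose beam it yields the nonlinear transmission law of the point model.

## 1. Introduction

The equation
$$i\partial_t\varphi_t=-\varphi_t''+\mu|\varphi_t(0)|^2\delta\,\varphi_t \tag{1.1}$$
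comes from transport theory. Presilla, Jona-Lasinio and Capasso [18] used a localized nonlinearity to describe the charge that tunnelling electrons build up in a heterostructure. Malomed and Azbel [14] studied a wave incident on a nonlinear centre, and Nier [17] placed such models in the setting of open systems. In an open system particles keep arriving from outside, and one wants to know the current that sets in after a long time.

The mathematical theory of (1.1), reviewed in [20], mostly concerns finite mass. It includes well-posedness [2], approximation by short-range nonlinearities [5] and large-data scattering [12]. Adami and Lee [1] gave the first many-body derivation. They start from $N$ condensed bosons and an interaction of range $\varepsilon$ with $\varepsilon^{-1}=o(\log N)$, and their error grows exponentially in $t/\varepsilon$. Electrons are covered only if they all share one longitudinal orbital. Reservoirs and steady currents lie outside that result.

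For free fermions the steady current is given by the Landauer–Büttiker formula [4]. For locally interacting fermions, steady states were constructed at weak coupling in [7, 10, 13], and [7] identifies the current with a Landauer formula up to second order in the coupling. Cornean and Marcelli [6] obtained the self-consistent formula for a Hartree evolution with small nonlinearity, and they list strong interactions as an open problem. Among mean-field limits, those of [9] are uniform in the volume but hold for bounded times. That of [8] is uniform in time but relies on the dispersion of a finite mass.

Here we derive (1.1) at positive density, on time intervals of any length and for every $\mu>0$, and we deduce the self-consistent current formula from the many-body dynamics.

Each particle has a longitudinal coordinate $x\in\mathbb R$ and a transverse mode $\sigma$ in a countable set $\Sigma$. On the $n$-particle sector of the Fock space $\mathcal F$ over $L^2(\mathbb R)\otimes\ell^2(\Sigma)$, the Hamiltonian is that of [1]:
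$$H_N=-\sum_{j=1}^n\partial_{x_j}^2+\frac{\mu}{N}\sum_{1\le i<j\le n}w_\varepsilon(x_i)w_\varepsilon(x_j),\qquad w_\varepsilon(x)=\varepsilon^{-1}w(x/\varepsilon). \tag{1.2}$$
The setting is as follows.

- $N$ is not the number of particles. For electrons it is the area of the layer. The interaction is then the charging energy, and $\mu/N$ is the inverse capacitance.
- The function $w\in C^1(\mathbb R)$ is nonnegative, is supported in $[-1,1]$ and has integral $1$. For some $c_0>0$ it satisfies
$$-xw'(x)\ge c_0x^2w(x)^2. \tag{1.3}$$
An example is $w=\frac{15}{16}(1-x^2)_+^2$.
- The initial state $\varrho$ is called *$M$-admissible* in either of two cases.

  **(F)** The particles are fermions, $\varrho$ is the gauge-invariant quasi-free state with one-particle density $\bigoplus_\sigma\gamma^\sigma$, and
$$\zeta_\sigma:=\gamma^\sigma(1-\gamma^\sigma)^{-1}\le m_\sigma(1-\partial^2)^{-3},\qquad m_\sigma\le M,\qquad \sum_\sigma m_\sigma\le MN .$$
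  We set $\gamma_0=N^{-1}\sum_\sigma\gamma^\sigma$.

  **(B)** The particles are bosons, $\Sigma$ is one point, $\varrho$ is the coherent state of amplitude $\sqrt N\varphi$, and $\sup_{t\ge0}\|e^{it\partial^2}\varphi\|_{W^{2,\infty}}\le M$. We set $\gamma_0=|\varphi\rangle\langle\varphi|$.

  In both cases we assume $\operatorname{Tr}\,(1-\partial^2)\gamma_0(1-\partial^2)<\infty$. No constant will depend on this trace or on $\operatorname{Tr}\gamma_0$.
- A transverse kinetic energy depending only on $\sigma$ commutes with $H_N$ and with $\varrho$, so we omit it.

Put $\varrho_t=e^{-itH_N}\varrho\, e^{itH_N}$ and
$$\gamma_{N,t}(x,y)=\frac1N\sum_\sigma\operatorname{Tr}\big[\varrho_t\,a^*_{y,\sigma}a_{x,\sigma}\big].$$
Let $\gamma_t$ be the mild solution (see Section 2), with datum $\gamma_0$, of
$$i\partial_t\gamma_t=\big[-\partial^2+\mu\gamma_t(0,0)\delta,\ \gamma_t\big]. \tag{1.4}$$
In rank one this is (1.1). The small parameter is
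$$\eta=\sqrt\varepsilon+\frac1{N\varepsilon}.$$

**Theorem 1.1.** *Let $\mu>0$. There are $C,\varepsilon_0>0$, depending only on $\mu$, $M$ and $w$, such that the following holds whenever $\varepsilon\le\varepsilon_0$, $N\varepsilon\ge1$ and $\varrho$ is $M$-admissible. For every $T\ge1$ and every interval $\Lambda$,*
$$\frac1T\int_0^T\operatorname{Tr}\big|1_\Lambda(\gamma_{N,t}-\gamma_t)1_\Lambda\big|\,dt\le C|\Lambda|\,\eta^{1/4}, \tag{1.5}$$
$$\frac1T\int_0^T\operatorname{Tr}\Big[\varrho_t\,\Big|\frac1N\sum_jw_\varepsilon(x_j)-\gamma_t(0,0)\Big|\Big]dt\le C\eta^{1/2}. \tag{1.6}$$
*Moreover, for every $t\ge0$, with $\delta_t=C\eta^{3/4}(1+t)$,*
$$\operatorname{Tr}\big|1_\Lambda(\gamma_{N,t}-\gamma_t)1_\Lambda\big|\le\delta_t+2\big(\delta_t\operatorname{Tr}1_\Lambda\gamma_t\big)^{1/2}. \tag{1.7}$$

We apply this theorem to reservoirs of length $L$. Fix a smooth nondecreasing function $\theta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\chi^L_\pm(x)=\theta(\pm x)-\theta(\pm x-L)$. We consider two initial states, each with a distribution $\nu$ of incoming momenta.

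**(R1) Two Fermi reservoirs.** The cross-section is a torus of area $N$, so $\Sigma=2\pi N^{-1/2}\mathbb Z^2$. For $0<\beta_\pm<\infty$ and $\alpha_\pm\in\mathbb R$, let $f_\pm(E)=(1+e^{\beta_\pm(E-\alpha_\pm)})^{-1}$ and
$$\gamma^\sigma=\sum_\pm\chi^L_\pm\, f_\pm(|\sigma|^2-\partial^2)\,\chi^L_\pm,\qquad n_\pm(E)=\frac1N\sum_\sigma f_\pm(E+|\sigma|^2).$$
Here $\nu(dk)=\big(n_-(k^2)1_{k>0}+n_+(k^2)1_{k<0}\big)\,dk/2\pi$.

**(R2) A Bose beam.** For $A,k_0>0$, let $\varphi=A\chi_-^Le^{ik_0x}$ and $\nu=A^2\delta_{k_0}$.

Let $b_*>0$ solve the first equation below, and define $J_*$ by the second:
$$b_*=\mu\int\frac{4k^2}{4k^2+b_*^2}\,\nu(dk),\qquad J_*=\int2k\,\frac{4k^2}{4k^2+b_*^2}\,\nu(dk). \tag{1.8}$$
The solution exists and is unique, since the right side of the first equation is positive and decreasing in $b_*$. The scattering states of $-\partial^2+b_*\delta$ are
$$\psi_k(x)=e^{ikx}+(\tau_k-1)e^{i|k||x|},\qquad \tau_k=\frac{2|k|}{2|k|+ib_*}.$$
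We set $\gamma_*=\int|\psi_k\rangle\langle\psi_k|\,\nu(dk)$. The many-body current, divided by $N$, is
$$J_N(t)=\frac{d}{dt}\operatorname{Tr}\big[\theta(\cdot-1)\gamma_{N,t}\big].$$

**Theorem 1.2.** *In cases (R1) and (R2) there are $C,\varepsilon_0>0$, independent of $N$, such that for $\varepsilon\le\varepsilon_0$, $N\varepsilon\ge1$ and every bounded interval $\Lambda$,*
$$\limsup_{T\to\infty}\ \limsup_{L\to\infty}\ \frac1T\int_0^T\Big(|J_N(t)-J_*|+\operatorname{Tr}\big|1_\Lambda(\gamma_{N,t}-\gamma_*)1_\Lambda\big|\Big)dt\le C(1+|\Lambda|)\,\eta^{1/4}.$$

For electrons we obtain a self-consistent version of the formula of Tsu and Esaki [21].

**Corollary 1.3.** *In case (R1), let $\varepsilon\to0$ and $N\varepsilon\to\infty$ as $N\to\infty$. Put $s_\pm(E)=(4\pi\beta_\pm)^{-1}\log(1+e^{\beta_\pm(\alpha_\pm-E)})$. Then*
$$\lim_{N\to\infty}\ \limsup_{T\to\infty}\ \limsup_{L\to\infty}\ \frac1T\int_0^T\Big|J_N(t)-\frac1{2\pi}\int_0^\infty\frac{4E\,(s_--s_+)}{4E+b^2}\,dE\Big|\,dt=0,$$
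*where $b$ is the unique positive solution of*
$$b=\frac{\mu}{\pi}\int_0^\infty\frac{\sqrt E\,(s_-+s_+)}{4E+b^2}\,dE.$$

*Some remarks follow.*

1. The order of the limits is the main point. The reservoirs and the time become infinite at fixed $N$ and $\varepsilon$, as in Ruelle's definition of steady states by time averages [19]. The barrier $b_*$ may be arbitrarily strong. We know of no earlier proof that the self-consistent formula gives the steady current of a many-body system beyond weak coupling.

2. In case (R2), equation (1.8) reads $b_*(4k_0^2+b_*^2)=4\mu A^2k_0^2$. This is the stationary transmission law for the nonlinear centre of [14].

3. For a normalized $\varphi\in H^3$, taking $\Lambda=\mathbb R$ in (1.7) gives the convergence of [1] for coherent data. The logarithmic condition is replaced by $N\varepsilon\to\infty$, and the error grows at most linearly in time. Our hypotheses on $w$ and on the regularity of $\varphi$ are stronger than those of [1].

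4. The long-time statements concern time averages, and we do not claim that $J_N(t)$ converges at fixed $N$. Zero temperature for fermions and attractive couplings are not covered. The exponents are not optimized.

The proof uses no Grönwall argument. Harrop-Griffiths, Killip and Vişan [12] observed that the Volterra operator associated with (1.1) has a sign. Since the cubic nonlinearity is monotone, this sign controls differences of solutions for all times. Two obstacles arise in carrying this over to the quantum field.

First, for a layer of width $\varepsilon$ the sign is lost at frequencies of order $\varepsilon^{-2}$. We use instead a dilation multiplier of Morawetz–Ludwig type [16], combined with a test function in the spirit of Minty [15]. The resulting error is $\varepsilon$ times an outgoing flux, which the conservation laws control.

Second, monotonicity requires commuting quantities. At positive temperature, an annihilation operator to the left of $\varrho^{1/2}$ can be moved to its right, where it commutes with every Heisenberg operator. This is the structure behind the Araki–Wyss representation [3].

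Section 2 studies the limit equation and Section 3 its relaxation. Section 4 contains the many-body estimates, and Section 5 proves the theorems. Inner products are antilinear in the first entry. We write $U(t)=e^{it\partial^2}$, with kernel $U(t,x)=(4\pi it)^{-1/2}e^{ix^2/4t}$.

## 2. Properties of the one-body dynamics

Throughout, $0<\lambda\le1$ and
$$\mathsf A[g]=2\lambda\int_0^\infty e^{-2\lambda t}g(t)\,dt .$$
Constants never depend on $\lambda$. If $g\ge0$ and $\lambda=1/T$, then
$$T^{-1}\int_0^Tg\,dt\le4\,\mathsf A[g]. \tag{2.1}$$
For $z=E+i\lambda$ put $\hat g(z)=\int_0^\infty e^{izt}g(t)\,dt$. Plancherel's theorem gives $\mathsf A\langle f,g\rangle=\frac\lambda\pi\int\langle\hat f,\hat g\rangle\,dE$. We write $\kappa=\sqrt{-z}=r-i\ell$ with $r,\ell>0$, so that
$$\lambda=2r\ell,\qquad|\kappa|^2+E=2\ell^2. \tag{2.2}$$

For a bounded continuous function $F$ with values in a Banach space, let
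$$GF(t,x)=-i\int_0^tU(t-s,x)F(s)\,ds,\qquad G_0F=GF(\cdot,0).$$
Thus $G_0F=-\frac12e^{i\pi/4}j*F$, where $j(t)=(\pi t)^{-1/2}$. The inequality $|e^{iu}-1|\le\min(2,|u|)$ gives
$$\int_t^\infty|U(s,x)-U(s,0)|\,ds\le C\min(|x|,x^2t^{-1/2}). \tag{2.3}$$
From this and the form of $j$,
$$\|GF(t,x)-G_0F(t)\|\le C|x|\,\|F\|_\infty,\qquad\|G_0F(t)-G_0F(s)\|\le C|t-s|^{1/2}\|F\|_\infty. \tag{2.4}$$
Moreover $\widehat{GF}=-e^{-\kappa|x|}\hat F/(2\kappa)$. In a Hilbert space this implies
$$\operatorname{Re}\mathsf A\langle G_0F,F\rangle\le0,\qquad\mathsf A\|GF(x)\|^2\le\mathsf A\|G_0F\|^2,\qquad\mathsf A\|\partial_xGF(x)\|^2\le\tfrac14\mathsf A\|F\|^2. \tag{2.5}$$
The first inequality is the sign found in [12]. We also need a maximum principle.

**Lemma 2.1.** *Let $b\ge0$ be continuous on $[0,T]$, and let $g$ be continuous with values in a complex Banach space. The equation $q=g+G_0(bq)$ has a unique continuous solution, and $\|q\|_\infty\le3\|g\|_\infty$.*

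*Proof.* Existence and uniqueness follow by iteration, because $j$ is locally integrable. For $a>0$ consider the resolvent kernel of the Abel operator (cf. [11]),
$$R_a(t)=\frac1\pi\int_0^\infty\frac{\sqrt s\,e^{-ts}}{s+a^2}\,ds>0 .$$
Its Laplace transform is $(a+\sqrt\omega)^{-1}$, and that of $j$ is $\omega^{-1/2}$. Hence $a\int_0^\infty R_a=1$ and $R_a+aR_a*j=j$.

Choose $a>\|b\|_\infty$, and set $y=q-g$ and $m=b/(2a)\in[0,\frac12]$. The equation for $y$ gives
$$y=aR_a*\big[(1-e^{i\pi/4}m)\,y-e^{i\pi/4}m\,g\big].$$
Since $|1-e^{i\pi/4}m|\le1-m/2$, the bracket has norm at most $\max(\|y\|_\infty,2\|g\|_\infty)$. Since $a\int_0^TR_a<1$, it follows that $\|y\|_\infty\le2\|g\|_\infty$. ∎

**Proposition 2.2.** *Let $g$ be bounded and continuous on $[0,\infty)$, with values in a Hilbert space. The equation*
$$q=g+G_0F,\qquad F=\mu\|q\|^2q, \tag{2.6}$$
*has a unique global continuous solution, and $\|q\|_\infty\le3\|g\|_\infty$. Two solutions satisfy*
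$$\mathsf A\|q_1-q_2\|^4\le C\,\mathsf A\|g_1-g_2\|,$$
*where $C$ depends only on $\|g_1\|_\infty$ and $\|g_2\|_\infty$.*

*Proof.* A contraction argument gives a unique local solution, which continues as long as it stays bounded. Lemma 2.1 with $b=\mu\|q\|^2$ supplies the bound. Next,
$$\operatorname{Re}\langle q_1-q_2,F_1-F_2\rangle=\tfrac\mu2(\|q_1\|^2+\|q_2\|^2)\|q_1-q_2\|^2+\tfrac\mu2(\|q_1\|^2-\|q_2\|^2)^2\ge\tfrac\mu4\|q_1-q_2\|^4 .$$
By (2.5), the mean of the left side is at most $\mathsf A\big[\|g_1-g_2\|\,\|F_1-F_2\|\big]$. ∎

To solve (1.4), write the free evolution of $\gamma_0$ as a Gram kernel,
$$\big(U(t)\gamma_0U(-t)\big)(x,y)=\langle g(t,y),g(t,x)\rangle,$$
with $g$ taking values in some Hilbert space. Solve (2.6) with $g(\cdot,0)$ as the given term, and put
$$\phi=g+GF,\qquad\gamma_t(x,y)=\langle\phi(t,y),\phi(t,x)\rangle. \tag{2.7}$$
This is the mild solution of (1.4). It does not depend on the choice of $g$. Indeed, two choices are related by a linear isometry of their closed spans, and such an isometry maps solutions to solutions.

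## 3. From the reservoirs to the steady state

Define $\phi^*(t,x)\in L^2(\nu)$ as the function $k\mapsto e^{-ik^2t}\psi_k(x)$. Its Gram kernel at equal times is $\gamma_*$.

**Proposition 3.1.** *The states (R1) and (R2) are $M$-admissible, with $M$ independent of $L$ and of $N\ge1$. For fixed $N$, the solution (2.7) has a realization $\phi^L$ in a Hilbert space containing $L^2(\nu)$ such that, for every bounded interval $\Lambda$,*
$$\lim_{\lambda\to0}\ \limsup_{L\to\infty}\ \mathsf A\|\phi^L-\phi^*\|^2_{L^2(\Lambda)}=0 .$$

*Proof.* We first show that the free fields $g^L$ can be chosen uniformly bounded and so that, for each $x$,
$$\lim_{t\to\infty}\lim_{L\to\infty}\big\|g^L(t,x)-e^{i(kx-k^2t)}\big\|=0. \tag{3.1}$$

In case (R1), we have $(\chi_-^L)^2+(\chi_+^L)^2\le1$, so $\gamma^\sigma\le\max_\pm f_\pm(0)<1$. Multiplication by $\chi^L_\pm$ is uniformly bounded on $H^{-3}$. Condition (F) therefore holds with $m_\sigma=Ce^{-\min(\beta_-,\beta_+)|\sigma|^2}$. The trace condition holds because $\chi^L_\pm\in C_c^\infty$. Since $\gamma_0$ has a real kernel, we may take
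$$g^L(t,x)=\big(n_\pm(-\partial^2)^{1/2}\chi_\pm^L\,U(t)\delta_x\big)_\pm\in L^2\oplus L^2 .$$
As $L\to\infty$, $\chi^L_\pm\to\theta(\pm\,\cdot)$ strongly on $H^{-3}$.

Let $\Pi_\pm$ project onto positive and negative momenta. The large-time asymptotics of the free flow give $(\theta(\pm\,\cdot)-\Pi_\pm)U(t)\to0$ strongly on $L^2$, and hence on $H^{-3}$ by density. The Fourier transform of $U(t)\delta_x$ at $-k$ is $(2\pi)^{-1/2}e^{i(kx-k^2t)}$. This proves (3.1), with $L^2(\nu)$ embedded isometrically in $L^2\oplus L^2$ through the weights $n_\pm^{1/2}\Pi_\pm$.

In case (R2), identify $L^2(\nu)$ with $\mathbb C$ and take $g^L=U(t)\varphi$. Explicitly,
$$g^L(t,x)=Ae^{i(k_0x-k_0^2t)}\int\theta'(s)\int_{x+s-2k_0t}^{x+s-2k_0t+L}U(t,y)\,dy\,ds .$$
The inner Fresnel integral is uniformly bounded, and its $x$-derivatives can be moved onto $\theta'$. This gives (B). The same integral tends to $1$ as $L\to\infty$ and then $t\to\infty$, which gives (3.1).

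Now let $q^*=\phi^*(\cdot,0)$. By (1.8), $\mu\|q^*\|^2=b_*$. We have
$$\int_0^\infty U(s,x)e^{ik^2s}ds=\frac{e^{i|k||x|}}{2|k|},\qquad\tau_k-1=-\frac{ib_*\tau_k}{2|k|}.$$
Therefore $\phi^*=g^*+G(b_*q^*)$, where
$$g^*(t,x)=e^{i(kx-k^2t)}-ib_*\tau_ke^{-ik^2t}\int_t^\infty U(s,x)e^{ik^2s}\,ds .$$
By (2.3), an integration by parts and the bound $b_*|\tau_k|\le2|k|$, the last term is at most
$$C\min\big(1,(k^2t)^{-1/2}\big)+Cb_*\min(|x|,x^2t^{-1/2}).$$
Since $\nu(\{0\})=0$, it tends to zero in $L^2(\nu)$ as $t\to\infty$, boundedly for $x$ in compact sets.

Together with (3.1), this shows that $\mathsf A\|g^L-g^*\|^2$ tends to zero in the stated iterated limit, both at $x=0$ and in $L^2(\Lambda)$. Proposition 2.2 then gives $\mathsf A\|q^L-q^*\|^2\to0$. By (2.6), $\mathsf A\|G_0(F^L-b_*q^*)\|^2\to0$ as well. The second inequality in (2.5) extends this to all $x$, uniformly. ∎

## 4. From the many-body to the one-body problem

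The argument has four steps.

1. We write the dynamics as a linear equation with an operator-valued potential.
2. We prove a virial inequality inside the layer.
3. We deduce bounds on the charge of the layer that are uniform in time.
4. We use the virial inequality again to compare with the limit equation.

In this section $N\varepsilon\ge1$, $\varepsilon\le\frac12$, and constants depend only on $\mu$, $M$ and $w$.

### 4.1. The field in Fock space

Let $\mathfrak S_2$ be the space of Hilbert–Schmidt operators on $\mathcal F$, and let $\mathcal H=\ell^2(\Sigma;\mathfrak S_2)$. Operators on $\mathcal F$ act on both spaces by left multiplication. Put $\Psi=\varrho^{1/2}$ and $\mathbb E[B]=\langle\Psi,B\Psi\rangle$. Define
$$V(t)=e^{itH_N}\Big(\frac\mu N\sum_jw_\varepsilon(x_j)\Big)e^{-itH_N}\ge0,\qquad\Phi(t,x)=N^{-1/2}\big(e^{itH_N}a_{x,\sigma}e^{-itH_N}\Psi\big)_\sigma\in\mathcal H .$$
Then $\gamma_{N,t}(x,y)=\langle\Phi(t,y),\Phi(t,x)\rangle$.

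We usually omit the time variable. We write $\langle\cdot,\cdot\rangle_w$ for the inner product of $L^2(w_\varepsilon dx;\mathcal H)$. With $I=[-\varepsilon,\varepsilon]$, we write $\|\cdot\|_I$ for the norm of $L^2(I;\mathcal H)$. Vectors of $\mathcal H$ are regarded as constant functions of $x$.

Singling out one particle in (1.2) gives $a_{x,\sigma}H_N=(H_N-\partial_x^2+w_\varepsilon(x)V(0))\,a_{x,\sigma}$. By Duhamel's formula,
$$\Phi=\Phi^0+v,\qquad\Phi^0(t)=U(t)\Phi(0),\qquad v(t)=-i\int_0^tU(t-s)f(s)\,ds,\qquad f=w_\varepsilon V\Phi. \tag{4.1}$$
All moments of the particle number are finite and conserved, and the energy is finite and conserved. Hence $f$ is bounded in $L^2(\mathbb R;\mathcal H)$ and $v$ is bounded in $H^1(\mathbb R;\mathcal H)$, uniformly in $t$. These bounds depend on all parameters. We use them only to know that the quantities below are finite.

**Lemma 4.1.** *Let $K\ge0$ be nondecreasing and polynomially bounded. Then*
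$$\mu\langle\Phi,K(V)\Phi\rangle_w\le\mathbb E[VK(V)],$$
*with equality for $K=1$. If $K$ is $1$-Lipschitz, the difference between the two sides is at most $C(N\varepsilon)^{-1}\mathbb E[V]$.*

*Proof.* The left side is the expectation in $\varrho_t$ of
$$\frac\mu N\sum_jw_\varepsilon(x_j)\,K\Big(V(0)-\frac\mu Nw_\varepsilon(x_j)\Big),$$
and $0\le\frac\mu Nw_\varepsilon\le C/(N\varepsilon)$. ∎

The next lemma says that annihilating a particle with the free field barely changes the expectation of any observable. The observable may depend on the interacting dynamics in an arbitrary way.

**Lemma 4.2.** *There is a Banach space $\mathcal K\subset\mathcal H$, with norm $\|\cdot\|_*$, that has the following properties.*

*(i) $\|\partial_x^j\Phi^0(t,x)\|_*\le C$ for $j=0,1,2$, and $t\mapsto\Phi^0(t,0)$ is Lipschitz in $\mathcal K$ with constant $C$.*

*(ii) If $\xi\in\mathcal K$ and $B$ is self-adjoint on $\mathcal F$ with $B\Psi\in\mathfrak S_2$, then*
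$$\|B\xi\|\le C\|\xi\|_*\|B\Psi\|,\qquad\big|\langle\xi,B\xi\rangle-\|\xi\|^2\,\mathbb E[B]\big|\le CN^{-1/2}\|\xi\|_*^2\|B\Psi\|.$$

*Proof.* In case (B), $\Phi^0(t,x)=(U(t)\varphi)(x)\,\Psi$, and we take $\mathcal K=\mathbb C\Psi$.

In case (F), $\Psi$ is proportional to $\bigoplus_n(\zeta^{1/2})^{\otimes n}$, where $\zeta=\bigoplus_\sigma\zeta_\sigma$. Hence
$$a_\sigma(g)\Psi=\Psi\,a_\sigma(\zeta_\sigma^{1/2}g).$$
For $g\in H^{-3}(\mathbb R)$ put
$$g_\sigma=\zeta_\sigma^{1/2}\bar g,\qquad\iota g=N^{-1/2}\big(\Psi\,a_\sigma(g_\sigma)\big)_\sigma .$$
Since $\|g_\sigma\|^2\le m_\sigma\|g\|_{H^{-3}}^2$, the map $\iota:H^{-3}\to\mathcal H$ is linear and bounded. For $g\in L^2$ it equals $\int g(x)\Phi(0,x)\,dx$, so $\Phi^0(t,x)=\iota(U(t)\delta_x)$. Let $\mathcal K$ be the range of $\iota$ with the quotient norm. Then (i) holds because $\delta''\in H^{-3}$.

For (ii), let $\xi=\iota g$ with $\|g\|_{H^{-3}}\le1$. Since $\|a_\sigma(g_\sigma)\|=\|g_\sigma\|$,
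$$\|B\xi\|^2\le N^{-1}\sum_\sigma m_\sigma\|B\Psi\|^2\le M\|B\Psi\|^2 .$$
By cyclicity of the trace,
$$\langle\xi,B\xi\rangle=\operatorname{Tr}[Y\Psi B\Psi],\qquad Y=\frac1N\sum_\sigma a_\sigma(g_\sigma)a^*_\sigma(g_\sigma).$$
Taking $B=1$ gives $\operatorname{Tr}\varrho Y=\|\xi\|^2$. By Wick's rule, the summands of $Y$ are uncorrelated in the state $\varrho$. Thus
$$\|\Psi(Y-\|\xi\|^2)\|^2\le N^{-2}\sum_\sigma m_\sigma^2\le M^2/N .$$
The Cauchy–Schwarz inequality in $\mathfrak S_2$ completes the proof. ∎

The two lemmas combine as follows. For $\xi:I\to\mathcal K$ and $K$ as in Lemma 4.1,
$$\big|\langle\xi,V^{1/2}K(V)\Phi\rangle_w\big|\le\|(VK(V))^{1/2}\xi\|_w\,\|K(V)^{1/2}\Phi\|_w\le C\sup_I\|\xi\|_*\;\mathbb E[VK(V)]. \tag{4.2}$$

### 4.2. The virial inequality

Let $c_1=2/c_0$ and
$$h(s)=\frac{s}{1+\sqrt{c_1\varepsilon s}}.$$
This function is nondecreasing and $1$-Lipschitz. Writing $h$ for $h(V)$, we have
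$$V-h=\sqrt{c_1\varepsilon}\;V^{1/2}h. \tag{4.3}$$
We also set
$$\bar v=\tfrac12\big(v(\varepsilon)+v(-\varepsilon)\big),\qquad D=\lambda\,\mathsf A\|v\|^2_{H^1(\mathbb R)},\qquad S=\mathsf A\sup_I\|v\|^2 .$$

**Proposition 4.3.** *Let $P$ be a bounded continuous $\mathcal H$-valued function such that $p=G_0P$ is bounded and Lipschitz. Put $\xi_p=2x\,\partial_x\Phi^0+\Phi^0+p$. Then*
$$\mathsf A\Big[\langle\Phi,h\Phi\rangle_w-\operatorname{Re}\langle\xi_p,V\Phi\rangle_w-\operatorname{Re}\langle\bar v-p,P\rangle+\tfrac12\|v'\|_I^2\Big]\le C\varepsilon\big(1+D+S+\|\dot p\|_\infty S^{1/2}\big). \tag{4.4}$$

*Proof.* Fix $z=E+i\lambda$. By (4.1), $\hat v\in H^2(\mathbb R;\mathcal H)$ and $\hat v''+z\hat v=\hat f$. Since $\hat f$ is supported in $I$,
$$\hat v(x)=e^{-\kappa(|x|-\varepsilon)}\,\hat v(\pm\varepsilon)\qquad\text{for }\pm x\ge\varepsilon. \tag{4.5}$$
Let $B=\|\hat v(\varepsilon)\|^2+\|\hat v(-\varepsilon)\|^2$. Integrating (4.5) and using (2.2), we obtain the flux bound
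$$\lambda\|\hat v\|^2_{H^1(\mathbb R)}\ge\ell(1+|\kappa|^2)B\ge2\ell^2B. \tag{4.6}$$

We test the equation on $I$ against $2x\hat v'+\hat v$, and then against $\hat p$. The boundary conditions $\hat v'(\pm\varepsilon)=\mp\kappa\hat v(\pm\varepsilon)$ give
$$\operatorname{Re}\int_I\langle2x\hat v'+\hat v,\hat f\rangle+2\|\hat v'\|_I^2=\big(\varepsilon|\kappa|^2+\varepsilon E-r\big)B-2\lambda\int_Ix\operatorname{Im}\langle\hat v',\hat v\rangle,$$
$$\int_I\langle\hat p,\hat f\rangle=-2\kappa\langle\hat p,\hat{\bar v}\rangle+z\int_I\langle\hat p,\hat v\rangle .$$
We have $B\ge2\|\hat{\bar v}\|^2$ and $2\kappa\hat p=-\hat P$. Therefore
$$-rB+2\operatorname{Re}\kappa\langle\hat p,\hat{\bar v}\rangle\le-2\operatorname{Re}\langle\hat{\bar v}-\hat p,\kappa\hat{\bar v}\rangle=-2r\|\hat{\bar v}-\hat p\|^2+\operatorname{Re}\langle\hat{\bar v}-\hat p,\hat P\rangle .$$
Subtracting the real part of the second identity from the first, we find
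$$\operatorname{Re}\int_I\langle2x\hat v'+\hat v-\hat p,\hat f\rangle-\operatorname{Re}\langle\hat{\bar v}-\hat p,\hat P\rangle+\tfrac32\|\hat v'\|_I^2\le2\varepsilon\ell^2B+2\varepsilon^2\|\hat v\|_I^2+\sqrt{2\varepsilon}\,\|z\hat p\|\,\|\hat v\|_I .$$
We integrate in $E$, using (4.6) and $p(0)=0$. The result is
$$\mathsf A\Big[\operatorname{Re}\langle2xv'+v-p,V\Phi\rangle_w-\operatorname{Re}\langle\bar v-p,P\rangle+\tfrac32\|v'\|_I^2\Big]\le\varepsilon D+4\varepsilon^3S+2\varepsilon\|\dot p\|_\infty S^{1/2}. \tag{4.7}$$

Now $2xv'+v-p=2x\Phi'+\Phi-\xi_p$. Put $\tilde w_\varepsilon=-xw_\varepsilon'\ge0$. We integrate by parts in each particle-number sector, where $V$ is bounded, and obtain
$$\operatorname{Re}\langle2x\Phi'+\Phi,V\Phi\rangle_w=\int\tilde w_\varepsilon\langle\Phi,V\Phi\rangle\,dx. \tag{4.8}$$

To bound this from below, note that (1.3) gives $(xw_\varepsilon)^2\le\varepsilon\tilde w_\varepsilon/c_0$. For $g\in H^1(I)$ and $s>0$, let $a^2=\int\tilde w_\varepsilon|g|^2$. Then
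$$\int w_\varepsilon|g|^2=a^2-2\operatorname{Re}\int xw_\varepsilon\,\bar g'g\le a^2+2\sqrt{\varepsilon/c_0}\;a\|g'\|_I\le\frac{sa^2+\frac12\|g'\|_I^2}{h(s)} .$$
By the spectral theorem for $V$, the right side of (4.8) is therefore at least $\langle\Phi,h\Phi\rangle_w-\frac12\|\Phi'\|_I^2$. Finally, $\frac12\|\Phi'\|_I^2\le\|v'\|_I^2+C\varepsilon$ by Lemma 4.2(i). Substituting these bounds in (4.7) proves (4.4). ∎

### 4.3. A priori estimate

Set
$$X=\mathsf A\,\mathbb E[V^{3/2}],\qquad Z=\mathsf A\big[\mathbb E[Vh]+\|v'\|_I^2\big].$$

**Proposition 4.4.** *There is $\varepsilon_0>0$ such that $X+Z+D+S\le C$ for $\varepsilon\le\varepsilon_0$.*

*Proof.* For $j=0,1$, in the norm of $L^2(\mathbb R;\mathcal H)$,
$$\|\partial^jv(t)\|^2=\|\partial^j\Phi(t)\|^2-\|\partial^j\Phi(0)\|^2-2(-1)^j\operatorname{Re}\langle\partial^{2j}\Phi^0(t),v(t)\rangle .$$
For $j=0$ the first two terms cancel, because the particle number is conserved. For $j=1$ their difference is the change of kinetic energy divided by $N$. The interaction is nonnegative, so this is at most the initial interaction energy divided by $N$. By Lemmas 4.1 and 4.2, that quantity is bounded:
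$$\tfrac12\langle\Phi(0),V(0)\Phi(0)\rangle_w\le C\,\mathbb E[V(0)]=C\mu\|\Phi(0)\|_w^2\le C .$$
By (4.1) and by (4.2) with $K(s)=s^{1/2}$,
$$\big|\langle\partial^{2j}\Phi^0(t),v(t)\rangle\big|\le\int_0^t\big|\langle\partial^{2j}\Phi^0,V\Phi\rangle_w\big|\,ds\le C\int_0^t\mathbb E[V^{3/2}]\,ds .$$
Since $2\lambda\,\mathsf A[\int_0^tg]=\mathsf A[g]$, we conclude that $D\le C(1+X)$.

Next, $\sup_I\|v\|\le\|v\|_w+\sqrt{2\varepsilon}\,\|v'\|_I$ and $\|v\|_w^2\le C(1+\mathbb E[V])$. Hence $S\le C(1+X+\varepsilon Z)$.

Apply (4.4) with $P=0$. We bound its first term from below by Lemma 4.1, and its second term by (4.2). This gives
$$Z\le C(1+X)+C\varepsilon^2Z .$$
For every $a>0$, distinguishing $s\le a^{-2}$ from $s>a^{-2}$ shows that
$$s^{3/2}\le a^{-3}+(a+\sqrt{c_1\varepsilon})\,s\,h(s).$$
Thus $X\le a^{-3}+(a+\sqrt{c_1\varepsilon})Z$. Choosing $a$ and $\varepsilon_0$ small gives $Z\le C$, and the other bounds follow. ∎

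### 4.4. Comparison with the limit equation

From now on $\varepsilon\le\varepsilon_0$. We realize (2.7) in $\mathcal H$ by taking $g=\Phi^0$, so that
$$\phi=\Phi^0+GF,\qquad q=\phi(\cdot,0),\qquad F=bq,\qquad b(t)=\mu\|q(t)\|^2=\mu\gamma_t(0,0).$$
Apply Lemma 2.1 in the space $\mathcal K$ with this function $b$. By uniqueness in $\mathcal H$, its solution is $q$. Hence $\|q\|_*+\|F\|_*+b\le C$.

Put $y=G_0F=q-\Phi^0(\cdot,0)$. By (2.4) and Lemma 4.2(i), both $y$ and $F$ are uniformly $\frac12$-Hölder continuous on $[0,\infty)$ with values in $\mathcal K$. For the same reasons,
$$\sup_I\|\phi-q\|_*+\sup_I\|GF-y\|_*\le C\varepsilon. \tag{4.9}$$
Finally, let $u=\Phi-q$ on $I$, and let $\Delta=\|(h-b)\Psi\|$.

**Proposition 4.5.** *We have*
$$\mathsf A[\Delta^2]\le C\eta,\qquad\mathsf A\,\mathbb E|V-b|\le C\eta^{1/2},\qquad\mathsf A\|u\|_w^2\le C\eta^{1/2}.$$

*Proof.* We begin with two estimates that will also be used in Section 5. First, $v-y=u-(\Phi^0-\Phi^0(\cdot,0))$ on $I$. Proposition 4.4 therefore gives
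$$\mathsf A\sup_{x\in I}\Big\|v(x)-y-\int w_\varepsilon u\,dx'\Big\|^2\le C\varepsilon\big(1+\mathsf A\|v'\|_I^2\big)\le C\varepsilon. \tag{4.10}$$
Second, suppose that $\sup_I\|\xi-q\|_*\le C\sqrt\varepsilon$ for all $t$. By (4.3), and by (4.2) with $K(s)=s^{1/2}$ and with $K=h$,
$$\mathsf A\big|\langle\xi,V\Phi\rangle_w-\langle q,h\Phi\rangle_w\big|\le C\sqrt\varepsilon\,(X+Z)\le C\sqrt\varepsilon. \tag{4.11}$$

Extend $F$ and $y$ by zero to negative times, and set
$$P(t)=\frac1\varepsilon\int_{t-\varepsilon}^tF\,ds,\qquad p(t)=G_0P(t)=\frac1\varepsilon\int_{t-\varepsilon}^ty\,ds .$$
Hölder continuity and $y(0)=0$ imply
$$\|p-y\|_*\le C\sqrt\varepsilon,\qquad\|\dot p\|\le C\varepsilon^{-1/2},\qquad\mathsf A\|P-F\|^2\le C\varepsilon .$$
In the last bound, the interval $[0,\varepsilon]$ is estimated using only the boundedness of $F$.

The right side of (4.4) is now at most $C\sqrt\varepsilon$, and (4.11) applies to $\xi_p$. By (4.10), replacing $\langle\bar v-p,P\rangle$ with $\langle u,bq\rangle_w$ changes the mean by at most $C\sqrt\varepsilon$. Thus (4.4) yields
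$$\mathsf A\operatorname{Re}\langle u,h\Phi-bq\rangle_w\le C\sqrt\varepsilon. \tag{4.12}$$

We now use the identity
$$2\operatorname{Re}\langle u,h\Phi-bq\rangle_w=\langle u,(h+b)u\rangle_w+\langle\Phi,(h-b)\Phi\rangle_w-\langle q,(h-b)q\rangle .$$
Lemmas 4.1 and 4.2 give, respectively,
$$\mu\langle\Phi,(h-b)\Phi\rangle_w\ge\mathbb E[V(h-b)]-\frac{C}{N\varepsilon}\mathbb E[V],\qquad\mu\langle q,(h-b)q\rangle\le b\,\mathbb E[h-b]+\frac{C\Delta}{\sqrt N}.$$
Since $0\le h\le V$, we also have
$$\mathbb E[(V-b)(h-b)]\ge\Delta^2-b\,\mathbb E[V-h],\qquad\mathsf A\,\mathbb E[V-h]\le\sqrt{c_1\varepsilon}\,X .$$
Insert these bounds in (4.12), and use $CN^{-1/2}\Delta\le\frac12\Delta^2+C'/N$. We obtain
$$\mathsf A\big[b\|u\|_w^2+\Delta^2\big]\le C\eta .$$

Let $e=\mathbb E|V-b|$. Then $e\le\Delta+\mathbb E[V-h]$, so $\mathsf A[e]\le C\eta^{1/2}$.

It remains to remove the weight $b$, which may be small. Let $W=\mu\|u\|_w^2$. By Lemma 4.1, $W\le2\mathbb E[V]+2b\le4b+2e$. Multiplying by $W$ shows that $W\le2\sqrt{bW}+2e$. Hence $\mathsf A[W]\le C\eta^{1/2}$. ∎

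## 5. Proof of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* Estimate (1.6) follows from Proposition 4.5 and (2.1).

Let $d=\Phi-\phi=v-GF$. For $x\in I$, (4.9), (4.10) and Proposition 4.5 give $\mathsf A\|d(x)\|^2\le C\eta^{1/2}$. Outside $I$, the transform $\hat d$ satisfies the same relation (4.5) as $\hat v$. Therefore
$$\sup_{x\in\mathbb R}\mathsf A\|d(x)\|^2\le C\eta^{1/2}. \tag{5.1}$$
Also $\sup_x\mathsf A\|\phi(x)\|^2\le C$, by (2.5).

The operators $\gamma_{N,t}$ and $\gamma_t$ have the Gram kernels of $\Phi$ and $\phi$. The Cauchy–Schwarz inequality for Hilbert–Schmidt operators thus gives
$$\operatorname{Tr}\big|1_\Lambda(\gamma_{N,t}-\gamma_t)1_\Lambda\big|\le\|d\|^2_{L^2(\Lambda)}+2\|d\|_{L^2(\Lambda)}\|\phi\|_{L^2(\Lambda)}. \tag{5.2}$$
Taking means and using (2.1) proves (1.5).

For (1.7), note that $d$ has zero initial datum and source $f-F\delta$. Hence
$$\|d(t)\|^2_{L^2(\mathbb R)}=2\int_0^t\operatorname{Im}\big[\langle d,V\Phi\rangle_w-\langle d(s,0),F\rangle\big]\,ds .$$
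This identity follows by expanding the square of Duhamel's formula. The delta source is handled by mollification, since $|s-s'|^{-1/2}$ is locally integrable.

We have $\operatorname{Im}\langle d,V\Phi\rangle_w=-\operatorname{Im}\langle\phi,V\Phi\rangle_w$. By (4.9)–(4.11), up to an error whose absolute value has mean $O(\sqrt\varepsilon)$, the integrand equals
$$-\operatorname{Im}\langle q,h\Phi\rangle_w-\operatorname{Im}\langle u,bq\rangle_w=-\operatorname{Im}\langle(h-b)q,u\rangle_w .$$
By Lemma 4.2, this is at most $C\Delta\|u\|_w$ in absolute value. By Proposition 4.5, the mean of the latter is at most $C\eta^{3/4}$. Applying (2.1) with $T=1+t$ gives
$$\|d(t)\|^2_{L^2(\mathbb R)}\le C\eta^{3/4}(1+t).$$
Since $\|\phi\|^2_{L^2(\Lambda)}=\operatorname{Tr}1_\Lambda\gamma_t$, estimate (1.7) follows from (5.2). ∎

*Proof of Theorem 1.2.* The bound on the trace norm follows from (1.5), Proposition 3.1, and (5.2) applied to $\phi^L$ and $\phi^*$.

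For the current, define on Hilbert-valued functions
$$\mathcal J[\psi]=2\int_1^2\theta'(x-1)\operatorname{Im}\langle\psi,\psi'\rangle\,dx .$$
This depends only on the Gram kernel of $\psi$, so $\mathcal J[\phi]=\mathcal J[\phi^L]$. The continuity equation gives $J_N=\mathcal J[\Phi]$. The state $\psi_k$ carries the current $2k|\tau_k|^2$, so $\mathcal J[\phi^*]=J_*$. One integration by parts shows that
$$|\mathcal J[\psi_1]-\mathcal J[\psi_2]|\le C\|\psi_1-\psi_2\|_{L^2(1,2)}\big(\|\psi_1\|_{H^1(1,2)}+\|\psi_2\|_{H^1(1,2)}\big). \tag{5.3}$$

The mean squared $H^1(1,2)$ norms of $\Phi$, $\phi$ and $\phi^*$ are bounded. For $\phi^*$ this follows from the explicit formula, and for $\phi$ from (2.5) and Lemma 4.2(i). For $\Phi$, when $x\ge1$, relation (4.5) gives
$$\|\hat v'(x)\|^2\le(\ell^2+r^2)e^{-r}\|\hat v(\varepsilon)\|^2\le(\ell^2+1)\|\hat v(\varepsilon)\|^2 .$$
Thus $\mathsf A\|v'(x)\|^2\le D+S\le C$, by (4.6) and Proposition 4.4.

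Now (5.1) and (5.3) give $\mathsf A|J_N-\mathcal J[\phi]|\le C\eta^{1/4}$, uniformly in $L$ and $\lambda$. Proposition 3.1 and (5.3) give
$$\lim_{\lambda\to0}\ \limsup_{L\to\infty}\ \mathsf A\big|\mathcal J[\phi^L]-J_*\big|=0 .$$
The theorem follows from (2.1). ∎

*Proof of Corollary 1.3.* As $N\to\infty$, the Riemann sums $n_\pm(E)$ converge to $s_\pm(E)$, and they are uniformly bounded by $Ce^{-\beta_\pm E}$. The numbers $b_*$ are therefore bounded. By dominated convergence and the substitution $E=k^2$ in (1.8), each of their limit points solves the equation for $b$. Hence $b_*\to b$, and $J_*$ converges to the stated integral. Since $\eta\to0$, Theorem 1.2 gives the claim. ∎
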